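\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\opD}{opD}
\DeclareMathOperator{\dpr}{dp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{clm}{Claim}

\title[The dimension of strong types]{The dimension of strong types and the Lascar groups of strongly dependent types}
\author{Claude}
\date{Autonomous unpublished manuscript}
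\keywords{Strong types, Galois groups, Ellis group, dp-rank, op-dimension}
\subjclass[2020]{03C45, 37B05, 22C05, 03E15}

\begin{document}

\begin{abstract}
We show that the rank of a complete type controls the topology of its spaces of strong types. In an arbitrary theory, the quotient of a complete type $p$ by a bounded, type-definable equivalence relation has covering dimension at most the op-dimension of $p$, hence at most its dp-rank. The Lascar Galois group of a strongly dependent type is a quotient of a finite-dimensional compact group.

We also prove a converse, which solves the inverse Galois problem for strongly dependent types. Call $p$ normal if its Lascar group acts freely on the Lascar strong types contained in $p$. For a topological group $\Gamma$, the following are equivalent (theories and tuples being countable):
\begin{enumerate}
\item $\Gamma$ is the Lascar group of a normal, strongly dependent type,
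\item $\Gamma$ is the Lascar group of a normal type of finite dp-rank,
\item $\Gamma$ is the quotient of a finite-dimensional compact metrizable group by an $F_\sigma$ normal subgroup.
\end{enumerate}
When the compact group is profinite, dp-rank one is enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how classification theory restricts the Galois groups and the spaces of strong types of a first order theory.

Let $p$ be a complete type over $\emptyset$ and $E$ a bounded, invariant equivalence relation on its realizations. Krupi\'nski, Pillay and Rzepecki \cite{KPR} used the Ellis group to present the Lascar Galois group as a quotient of a compact group, and $p/E$ as a coset space of that group. In a countable theory the compact group can be taken metrizable \cite{KR}. These theorems hold for all theories, and they leave open what the compact group looks like when $p$ is tame.

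For stable theories the Lascar group is profinite. Beyond stability, every compact group occurs \cite{Zi}, there are non-Hausdorff examples built from circles \cite{CLPZ}, and Chernikov has recently obtained the circle group in a simple theory \cite{Ch}. The structure theorems closest to ours concern definable groups. For a definably compact group $G$ in an o-minimal expansion of a real closed field, $G/G^{00}$ is a Lie group of the same dimension as $G$; this is part of Pillay's conjecture, proved in \cite{HPP}. Conversano and Pillay \cite{CP} described $G^{00}/G^{000}$ for o-minimal groups. Stonestrom \cite{St} obtained structure theorems for Ellis groups of NIP groups under additional hypotheses (see the account in \cite{HK}); to our knowledge they include dimension bounds in terms of VC-codensity.

We prove that one half of the dimension equality in Pillay's conjecture needs neither a definable group nor o-minimality. For every complete type $p$ in every theory, and every bounded, type-definable $E$,
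\[
\dim(p/E)\leq \opD(p)\leq \dpr(p).
\]
Here $\dpr$ is dp-rank, and $\opD$ is the op-dimension of Guingona and Hill \cite{GH}, which counts independent instances of the order property. The bound is sharp. It comes from a bound on an orbit of the Ellis group, so it also applies to Lascar strong types, whose logic topology may be trivial. In particular, the Lascar group of a strongly dependent type is a quotient of a finite-dimensional compact group.

Conversely, let $K$ be any compact metrizable group of finite dimension $d$, and $N$ any $F_\sigma$ normal subgroup. We construct a type of dp-rank at most $2d+1$ with Lascar group $K/N$. Together, the two results give the classification stated in the abstract.

The classification has two limitations. For types which are not normal we obtain the finite-dimensional compact group, but we do not show that the kernel is $F_\sigma$. Also, our examples are types and not definable groups, so they do not decide whether $G^{00}/G^{000}$ can be non-abelian for an NIP group $G$.

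The paper is organized as follows. Section~\ref{sec:prelim} collects definitions and known facts.

Section~\ref{sec:dyn} contains the main new tool, Theorem~\ref{thm:pattern}. It turns $n$ iterated boundaries of formulas, taken in the $\tau$-topology, into $n$ independent orders. Section~\ref{sec:top} shows that such boundaries exist on a homogeneous space of dimension $n$.

In Section~\ref{sec:dim} we deduce the dimension theorem, Theorem~\ref{thm:dim}. In Section~\ref{sec:real} we prove the converse, Theorem~\ref{thm:real}. Section~\ref{sec:class} combines them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model theory}

Let $T$ be a complete theory, $\C$ a monster model, and $\C'\succ\C$ a bigger one. Let $p(x)\in S(\emptyset)$, where $x$ is a small, possibly infinite, tuple. We write $S_p(A)$ for the space of complete types over $A$ which extend $p$.

If $E$ is a bounded, invariant equivalence relation on the realizations of $p$, then $p/E$ is its set of classes with the logic topology. Tuples with the same type over a model $M$ are $E$-equivalent, and $S_p(M)\to p/E$ is a topological quotient map. The finest such relation is $E_L$. It is the transitive closure of the relation ``$a,b$ begin an infinite indiscernible sequence''.

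\begin{dfn}
The \emph{Lascar group of $p$}, denoted by $\gal_L(p)$, is the group of permutations of $p/E_L$ induced by $\gal_L(T)$, with the quotient topology. The closure of its identity is $\gal_0(p)$. We call $p$ \emph{normal} if $\gal_L(p)$ acts freely on $p/E_L$.
\end{dfn}

This is the first of the relativized Lascar groups of \cite{DKL}. Normality is the analogue of normality of a field extension. For instance, the type of an enumerated model is normal, and its Lascar group is $\gal_L(T)$.

\begin{dfn}
Let $n\leq\omega$. An \emph{ird-pattern of depth $n$} in $p$ consists of formulas $\varphi_i(x,y_i)$ and tuples $b_{i,l}$, for $i<n$ and $l<\omega$, such that for each $s\colon n\to\omega$ there is $a\models p$ with
\[
\models\varphi_i(a,b_{i,l})\iff l<s(i)\qquad\text{for all }i,l.
\]
An \emph{ict-pattern} is defined in the same way, with $l=s(i)$ in place of $l<s(i)$. The suprema of the finite depths of these patterns are $\opD(p)$ and $\dpr(p)$, respectively. The type $p$ is \emph{strongly dependent} if it has no ict-pattern of depth $\omega$.
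\end{dfn}

An ird-pattern gives an ict-pattern of the same depth, formed by the instances $\varphi_i(x,b_{i,l})\wedge\neg\varphi_i(x,b_{i,l+1})$. So $\opD(p)\leq\dpr(p)$, and a strongly dependent type has no ird-pattern of depth $\omega$. Stable types have op-dimension $0$, whatever their dp-rank.

\subsection{Topological dynamics}

Let $\bar c$ enumerate $\C$, and let $EL$ be the Ellis semigroup of the $\aut(\C)$-flow $S_{\tp(\bar c)}(\C)$. Fix a minimal left ideal $\M$ of $EL$, which is a minimal subflow, and an idempotent $u\in\M$. Then $\G:=u\M$ is a group with identity $u$. It carries the \emph{$\tau$-topology}: $g\in\G$ lies in $\cl_\tau(A)$ if there are nets $\sigma_i\in\aut(\C)$ and $a_i\in A$ with $\sigma_i\to u$ and $\sigma_ia_i\to g$ in $EL$.

\begin{fct}[{\cite[Chapter IX]{Gl}, \cite[Sections 2 and 4]{KPR}}]\label{fct:tau}
Multiplication in $\G$ is separately $\tau$-continuous. If a net in $\G$ converges to $\eta$ in $EL$, then it $\tau$-converges to $u\eta$. The intersection $H$ of the $\tau$-closures of all $\tau$-neighborhoods of $u$ is a normal subgroup, and $\G/H$ is a compact Hausdorff group.
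\end{fct}

Fix $\alpha\models p$ in $\C$.

\begin{fct}[{\cite[Sections 3, 4 and 6]{KPR}}]\label{fct:KPR}
There is an epimorphism $\G/H\to\gal_L(T)$ which sends $gH$ to the class of any $\sigma'\in\aut(\C')$ with $\sigma'(\bar c)\models g\cdot\tp(\bar c/\C)$. It is a topological quotient map, and so is the orbit map $\gal_L(T)\to p/E$ of $\alpha/E$, for every bounded, invariant $E$. The stabilizer of $\alpha/E_L$ in $\G/H$ is $F_\sigma$.
\end{fct}

\subsection{Compact groups}

From now on compact groups are Hausdorff. For a compact group $K$, let $\mathcal J(K)$ be the family of closed normal subgroups $J$ such that $K/J$ is a Lie group. By the Peter--Weyl theorem, $K$ is the inverse limit of these quotients. For a closed subgroup $D$, the space $K/D$ is then the inverse limit of the compact manifolds $K/DJ$. We put
\[
\dim K/D:=\sup\{\dim K/DJ\mid J\in\mathcal J(K)\}\in\omega\cup\{\omega\}.
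\]
This number can only decrease when $D$ is enlarged. It agrees with the covering dimension: inverse limits of compact spaces do not raise covering dimension, and Lemma~\ref{lem:cubes} below embeds cubes of the right dimensions in $K/D$.

\begin{fct}[{\cite[Chapter 9]{HM}}]\label{fct:HM}
One-parameter subgroups lift along continuous epimorphisms of compact groups. A connected compact group of finite dimension is the product of its commutator subgroup, which is a connected semisimple Lie group, and the identity component of its center.
\end{fct}

\section{Topological dynamics and independent orders}\label{sec:dyn}

The flow $S_p(\C)$ is a factor of $S_{\tp(\bar c)}(\C)$, so $EL$ acts on it, and $\eta\mapsto\eta r$ is continuous for every $r\in S_p(\C)$. Put
\[
q:=u\cdot\tp(\alpha/\C),\qquad \G_q:=\{g\in\G\mid gq=q\},\qquad Y:=\G q.
\]
Every type in $Y$ is fixed by $u$. We give $Y$ the quotient topology induced from the $\tau$-topology by $\pi\colon g\mapsto gq$. Closures in $Y$ always refer to this topology, and not to the Stone topology. Right translations of $\G$ are homeomorphisms, so $\pi$ is open. Hence $\pi^{-1}[\cl(A)]=\cl_\tau(\pi^{-1}[A])$ for all $A\subseteq Y$.

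For a formula $U(x)$ over $\C$, let $[U]:=\{y\in Y\mid U\in y\}$, and let $U(y)\in\{0,1\}$ be the truth value of $U$ in $y$. The set $[U]$ need not be open or closed. Still, there are enough such sets to see the topology.

\begin{lem}\label{lem:sep}
If $A,B\subseteq Y$ are closed and disjoint, then there is a formula $U$ over $\C$ with $A\subseteq[U]$ and $B\cap[U]=\emptyset$.
\end{lem}

\begin{proof}
Suppose $r$ lies in the Stone closure of $A$. Choose a net $a_i\in\pi^{-1}[A]$ such that $a_iq\to r$ and $a_i$ converges to some $\eta$ in $EL$. Then $r=\eta q$. By Fact~\ref{fct:tau}, $u\eta\in\pi^{-1}[A]$, so $ur\in A$. The same applies to $B$. Hence the Stone closures of $A$ and $B$ are disjoint, and a formula separates them.
\end{proof}

The next lemma lets us duplicate a point, at the cost of replacing finitely many formulas by conjugates.

\begin{lem}\label{lem:twin}
Let $A\subseteq Y$ and $y\in\cl(A)$. Let $F\subseteq Y$ be finite, and let $\Phi$ be a finite set of formulas over $\C$. Then there are $z\in A$ and $\sigma\in\aut(\C)$ such that for every $V\in\Phi$ the conjugate $V':=\sigma^{-1}V$ satisfies
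\[
V'(z)=V(y)\quad\text{and}\quad V'(y')=V(y')\text{ for all }y'\in F.
\]
\end{lem}

\begin{proof}
Write $y=gq$. Then $g\in\cl_\tau(\pi^{-1}[A])$, so there are nets $\sigma_i\to u$ and $a_i\in\pi^{-1}[A]$ with $\sigma_ia_i\to g$. In the Stone topology, $\sigma_i(a_iq)\to y$, and $\sigma_iy'\to uy'=y'$ for each $y'\in F$. Take $\sigma:=\sigma_i$ and $z:=a_iq$ for large $i$.
\end{proof}

For subsets $W,Z$ of a topological space, the \emph{boundary of $W$ in $Z$} is
\[
\partial_WZ:=Z\cap\cl(Z\cap W)\cap\cl(Z\setminus W).
\]
It is monotone in $Z$, and it is closed if $Z$ is. We abbreviate $\partial_{[U]}$ to $\partial_U$.

\begin{thm}\label{thm:pattern}
Let $n\leq\omega$, and let $U_i=\varphi_i(x,b_i)$, $i<n$, be formulas over $\C$. Put $Z_0:=Y$ and $Z_{i+1}:=\partial_{U_i}Z_i$. If $Z_k\neq\emptyset$ for every finite $k\leq n$, then $p$ has an ird-pattern of depth $n$ with the formulas $\varphi_i$.
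\end{thm}

\begin{proof}
By compactness, it is enough to find, for each finite $k\leq n$, patterns for $\varphi_0,\dots,\varphi_{k-1}$ with arbitrarily long finite rows. Fix $m<\omega$. By downward induction on $i\leq k$, we construct
\begin{itemize}
\item points $y_s\in Z_i$, indexed by the functions $s\colon\{i,\dots,k-1\}\to m$,
\item conjugates $U_{j,l}$ of $U_j$, for $i\leq j<k$ and $l<m$,
\end{itemize}
such that for all $s$ and $j$ there is $\varepsilon_j(s)\in\{0,1\}$ with
\begin{equation}\label{eq:cut}
U_{j,l}(y_s)=\varepsilon_j(s)\iff l<s(j).
\end{equation}
For $i=k$, take any point of $Z_k$.

Suppose we have the points $y_s\in Z_{i+1}$ and the formulas for $i+1$. We perform rounds $l=0,\dots,m-1$. In round $l$ we treat the functions $s$ one after another. Since $y_s\in\partial_{U_i}Z_i$, the point $y_s$ lies in the closure of
\[
A_s:=\{z\in Z_i\mid U_i(z)\neq U_i(y_s)\}.
\]
Apply Lemma~\ref{lem:twin} to $y_s$ and $A_s$, with $F$ and $\Phi$ consisting of all points and all formulas $U_{j,l'}$ constructed so far. Call the new point $y_{l,s}$, and replace each $U_{j,l'}$ by the conjugate given by the lemma. When all $s$ have been treated, end the round by setting $U_{i,l}:=U_i$, the original formula.

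The truth value of a constructed formula at a constructed point never changes afterwards. When $y_{l,s}$ is created, it agrees with $y_s$ on all the formulas present. So it inherits \eqref{eq:cut} for $j>i$, and for $l'<l$ we have
\[
U_{i,l'}(y_{l,s})=U_{i,l'}(y_s)=U_i(y_s).
\]
For $l'\geq l$, the formula $U_{i,l'}$ is introduced after $y_{l,s}$, so
\[
U_{i,l'}(y_{l,s})=U_i(y_{l,s})\neq U_i(y_s).
\]
Thus the points $y_{l,s}$ satisfy \eqref{eq:cut} for $j=i$ too, and the induction is complete.

For $i=0$ we get a coloring $s\mapsto(\varepsilon_j(s))_{j<k}$ of $m^k$ with $2^k$ colors. If $m$ is large, it is constant on a box $S_0\times\dots\times S_{k-1}$ with sides as large as we wish. Keep only the indices from $S_j$ in row $j$. If the constant value of $\varepsilon_j$ is $0$, reverse row $j$ and discard its first term. Since each $y_s$ is a consistent type extending $p$, we obtain the required finite pattern.
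\end{proof}

Part (2) of the next corollary also follows from the fact that tame flows have Hausdorff Ellis groups. That fact is due to Chernikov, Gannon and Krupi\'nski \cite{CGK} for metrizable flows and to Basso and Zucker \cite{BZ} in general. In our situation there is a short direct proof.

\begin{cor}\label{cor:haus}
Assume that $p$ has no ird-pattern of depth $\omega$. Then:
\begin{enumerate}
\item $\partial_UY$ is nowhere dense for every formula $U$ over $\C$.
\item $\G_q$ is $\tau$-closed and contains $H$. So $Y$ is the quotient of the compact group $\G/H$ by a closed subgroup.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $O\subseteq\partial_UY$ is open and nonempty, then $\partial_UO=O$. By monotonicity, all iterates of $\partial_U$ on $Y$ contain $O$. This contradicts Theorem~\ref{thm:pattern}.

(2) If $\sigma_i\to u$ and $\sigma_ia_i\to g$ with $a_i\in\G_q$, then $gq=\lim\sigma_iq=q$. So $\G_q$ is $\tau$-closed.

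Suppose $h\in H$ and $hq\neq q$. Choose $U\in q\setminus hq$. The set of $\eta\in\M$ with $U\in\eta q\setminus\eta hq$ is open in $\M$ and contains $u$. As $\M$ is a minimal flow, finitely many translates of this set cover $\M$. Hence there are conjugates $U_1,\dots,U_k$ of $U$ such that, with $W_i:=\pi^{-1}[[U_i]]$, for each $g\in\G$ there is $i$ with $g\in W_i$ and $gh\notin W_i$.

By the definition of $H$, the points $g$ and $gh$ do not have disjoint $\tau$-neighborhoods. So one of them lies in the $\tau$-boundary $B_i$ of $W_i$. Therefore $\G=\bigcup_i(B_i\cup B_ih^{-1})$. But $B_i=\pi^{-1}[\partial_{U_i}Y]$ is nowhere dense, by (1) and the openness of $\pi$. A nonempty space is not a finite union of nowhere dense sets, so we have a contradiction.
\end{proof}

\section{Topological lemmas}\label{sec:top}

In this section $K$ is a compact group, $D$ is a closed subgroup, and $Y=K/D$. We write $Y_J$ for $K/DJ$. The arguments are classical in spirit; Lemma~\ref{lem:bd} is a form of the theorem that partitions between opposite faces of a cube must meet.

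\begin{lem}\label{lem:cubes}
Let $n=\dim Y$. There are continuous functions $f_i\colon Y\to\R$, $i<n$, and for each finite $k\leq n$ a continuous map $\Psi_k\colon[-1,1]^k\to Y$, such that $f_i(\Psi_k(t))=t_i$ for all $i<k$.
\end{lem}

\begin{proof}
Choose a finite or infinite chain $K=J_0\geq J_1\geq\dots$ in $\mathcal J(K)$ such that the numbers $n_j:=\dim Y_{J_j}$ strictly increase and have supremum $n$. For $j\geq1$ put $I_j:=\{i\mid n_{j-1}\leq i<n_j\}$.

The orbit of the base point of $Y_{J_j}$ under $J_{j-1}/J_j$ is a fiber of $Y_{J_j}\to Y_{J_{j-1}}$, so it has dimension $|I_j|$. Choose one-parameter subgroups of $J_{j-1}/J_j$ whose velocities at the base point form a basis of the tangent space of this orbit. Lift them to $\gamma_i\colon\R\to J_{j-1}$, $i\in I_j$. After rescaling, the map
\[
(t_i)_{i\in I_j}\mapsto\Big(\prod_{i\in I_j}\gamma_i(t_i)\Big)DJ_j
\]
is injective on $[-1,1]^{I_j}$.

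Put $\Psi_k(t):=\gamma_0(t_0)\cdots\gamma_{k-1}(t_{k-1})D$. The image of $\Psi_k(t)$ in $Y_{J_j}$ depends only on the coordinates $t_i$ with $i<n_j$. For $k=n_j$ this image determines $t$. Indeed, by induction it determines the first $n_{j-1}$ coordinates; after cancelling the corresponding factors on the left, it determines the others. So $[-1,1]^{n_j}$ embeds in $Y_{J_j}$. Extend the coordinate functions $t_i$, $i\in I_j$, to $Y_{J_j}$ by Tietze's theorem, and let $f_i$ be their pullbacks to $Y$.
\end{proof}

\begin{lem}\label{lem:bd}
In the notation of Lemma~\ref{lem:cubes}, let $W_i\subseteq Y$ be any set which contains $\{f_i\leq-1/2\}$ and is disjoint from $\{f_i\geq1/2\}$. Put $Z_0:=Y$ and $Z_{i+1}:=\partial_{W_i}Z_i$. Then $Z_k\neq\emptyset$ for every finite $k\leq n$.
\end{lem}

\begin{proof}
The map $\Psi_k$ is a closed embedding. By monotonicity, we may replace $Z_0$ by its image, which we identify with $[-1,1]^k$. Let $F_i^{\pm}$ be the faces $t_i=\pm1$, and put
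\[
h_i(t):=\dist\big(t,\cl(Z_i\cap W_i)\cup F_i^-\big)-\dist\big(t,\cl(Z_i\setminus W_i)\cup F_i^+\big).
\]
Then $h_i<0$ on $F_i^-$ and $h_i>0$ on $F_i^+$. By the Poincar\'e--Miranda theorem, $h_0,\dots,h_{k-1}$ have a common zero $t$, which lies on no face. If $t\in Z_i$, then one of the two distances defining $h_i(t)$ vanishes. Hence both do, and $t\in Z_{i+1}$. So $t\in Z_k$.
\end{proof}

\begin{lem}\label{lem:faithful}
If $\dim Y$ is finite and $K$ acts faithfully on $Y$, then $\dim K$ is finite.
\end{lem}

\begin{proof}
Choose $J\in\mathcal J(K)$ with $\dim Y_J=\dim Y$. For each $J'\leq J$ in $\mathcal J(K)$, the map $Y_{J'}\to Y_J$ has finite fibers, so the identity component $J^0$ acts trivially on $Y_{J'}$. Hence $J^0$ acts trivially on $Y$, and $J^0=1$. Thus $J$ is profinite, each $J/J'$ is finite, and $\dim K=\dim K/J$.
\end{proof}

\section{Application to the dimension of strong types}\label{sec:dim}

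We state the main theorem of this section and its corollaries, and then prove the theorem. All hypotheses concern the type $p$ alone; the theory is arbitrary.

\begin{thm}\label{thm:dim}
Assume that $p$ has no ird-pattern of depth $\omega$; for example, $p$ is strongly dependent or has finite op-dimension. Then there are a finite-dimensional compact group $K$, a closed subgroup $D$, and an epimorphism $K\to\gal_L(p)$ which is a topological quotient map, such that:
\begin{enumerate}
\item the stabilizer of $\alpha/E_L$ in $K$ is $F_\sigma$ and contains $D$,
\item $\dim K/D\leq\opD(p)$.
\end{enumerate}
If $T$ and $x$ are countable, then $K$ can be chosen metrizable.
\end{thm}

\begin{cor}\label{cor:dim}
For every $p\in S(\emptyset)$ and every bounded, $\emptyset$-type-definable equivalence relation $E$ on its realizations, $\dim(p/E)\leq\opD(p)\leq\dpr(p)$. If $p$ is strongly dependent, then $\dim(p/E)$ is finite.
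\end{cor}

\begin{proof}
We may assume that $p$ has no ird-pattern of depth $\omega$. By Theorem~\ref{thm:dim} and Fact~\ref{fct:KPR}, $p/E$ is homeomorphic to $K/L$, where $L\geq D$ is the stabilizer of $\alpha/E$. It is closed because $p/E$ is Hausdorff. So $\dim(p/E)\leq\dim K/D$.
\end{proof}

\begin{ex}
The bound is attained in every dimension. Add to the real field a sort for the sphere $S^d$, together with the inner product $S^d\times S^d\to\R$. The orthogonal group acts by automorphisms, so the new sort carries a unique complete type $p$. It is interpretable in $\R$ as a set of dimension $d$, so $\dpr(p)\leq d$. Its quotient by the relation of being infinitesimally close is $S^d$.
\end{ex}

The theorem also constrains $\gal_0(p)$, on which the topology is trivial.

\begin{cor}\label{cor:gal0}
If $p$ has no ird-pattern of depth $\omega$, then $\gal_0(p)$ modulo its center is a quotient of a profinite group.
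\end{cor}

\begin{proof}
Write $\gal_L(p)=K/N$, so that $\gal_0(p)=\overline N/N$. By Fact~\ref{fct:HM}, $K^0=SA$, where $S$ is a connected semisimple Lie group, $A$ is connected and abelian, and both are closed and normal in $K$. We show that the images of $S$ and $A$ in $K/N$ centralize $\overline N/N$. This suffices, since $\overline N^{\,0}\leq K^0$ and $\overline N/\overline N^{\,0}$ is profinite.

Let $S'$ be a simple factor of $S$ which is not contained in $N$. Proper normal subgroups of $S'$ are finite and central, so $N\cap S'$ is finite. By connectedness of $S'$, the group $N\cap S$ centralizes $S'$. In particular, $gsg^{-1}s^{-1}$ centralizes $S'$ for all $g\in N$ and $s\in S'$. If $g$ moved $S'$ to another factor, then every $s$ would be central in $S'$, which is false. So these commutators lie in $N\cap S'$, and they are trivial by connectedness. Thus $N$, and hence $\overline N$, centralizes $S'$.

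For $g\in N$, the set $\{gag^{-1}a^{-1}\mid a\in A\}$ is a closed connected subgroup of $A$ contained in $N$. As $\dim A$ is finite, some finite product $B$ of these subgroups contains all of them. Since $B$ is closed, $[\overline N,A]\leq B\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Take $q$ and $Y$ from Section~\ref{sec:dyn}. By Corollary~\ref{cor:haus}, $\G/H$ acts continuously and transitively on the Hausdorff space $Y$. Let $K$ be its quotient by the kernel of this action, and let $D\leq K$ be the stabilizer of $q$. Then $Y=K/D$.

Send each type in $Y$ to the $E_L$-class of its realizations. Since $gq=g\cdot\tp(\alpha/\C)$ for $g\in\G$, Fact~\ref{fct:KPR} shows that this map takes $gq$ to $g\cdot(\alpha/E_L)$. So it is an equivariant surjection $Y\to p/E_L$. It follows that the quotient map $\G/H\to\gal_L(p)$ factors through $K$, and that $D$ fixes $\alpha/E_L$. The stabilizer of $\alpha/E_L$ in $K$ is the image of the one in $\G/H$, so it is $\sigma$-compact. This proves (1).

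Let $n=\dim Y$, and take the functions $f_i$ from Lemma~\ref{lem:cubes}. By Lemma~\ref{lem:sep}, there are formulas $U_i$ such that $[U_i]$ contains $\{f_i\leq-1/2\}$ and is disjoint from $\{f_i\geq1/2\}$. By Lemma~\ref{lem:bd} and Theorem~\ref{thm:pattern}, $p$ has an ird-pattern of depth $n$. So $n$ is finite and at most $\opD(p)$, which proves (2). By Lemma~\ref{lem:faithful}, $\dim K$ is finite.

Now assume that $T$ and $x$ are countable, and fix a countable $M\prec\C$. Call an open subset of $K$ \emph{basic} if it is a union of cosets of some $J\in\mathcal J(K)$. For each formula $U$ over $M$, choose a maximal family of disjoint nonempty basic sets on each of which $k\mapsto U(kq)$ is constant. This family is countable, because of the Haar measure. Its union is dense, by Corollary~\ref{cor:haus}(1). Let $J^*$ be the intersection of the countably many subgroups $J$ involved, so that $K/J^*$ is metrizable.

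By the Baire category theorem, some $k\in K$ lies in all these unions. For $g\in J^*$, the types $kgq$ and $kq$ then agree over $M$, so $g$ fixes $\alpha/E_L$. Being normal, $J^*$ acts trivially on $p/E_L$. Replace $K$ and $D$ by $K/J^*$ and $DJ^*/J^*$.
\end{proof}

\section{Realizing quotients of finite-dimensional groups}\label{sec:real}

\begin{thm}\label{thm:real}
Let $K$ be a compact metrizable group of finite dimension $d$, and let $N$ be an $F_\sigma$ normal subgroup. There are a countable theory $T$ and a normal type $p\in S(\emptyset)$ in one variable such that:
\begin{enumerate}
\item $\gal_L(p)\cong K/N$ as topological groups,
\item $E_L$ on $p$ has the Borel cardinality of the coset relation of $N$ on $K$,
\item $\dpr(p)\leq2d+1$.
\end{enumerate}
\end{thm}

As in \cite{KPR}, the Borel cardinality of $E_L$ on $p$ is that of the induced relation on $S_p(M)$, for a countable model $M$.

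\begin{ex}
Take $K=A_5^\omega$, and let $N$ consist of the sequences of finite support. We get a type of dp-rank one with $\gal_L(p)=\gal_0(p)=K/N$, a nontrivial group with trivial center. So the profinite group in Corollary~\ref{cor:gal0} cannot be omitted.
\end{ex}

The realizations of $p$ will be leaves of a tree. Each pair of leaves has a ``difference'' in $K$, and the differences around a triangle multiply to a generator of $N$. Placing a small defect at the center of each tripod is reminiscent of Rolli's quasimorphisms \cite{Ro}. Representing Lie groups in a real closed field is the device of Bouscaren, Lascar and Pillay used in \cite{Zi}. The generating set of $N$ is usually far from semialgebraic, and we impose it only in the limit, along a decreasing sequence of subtrees.

\subsection{Semialgebraic data}

\begin{lem}
$N$ is generated by a compact, symmetric set $\Sigma\ni1$ which is invariant under conjugation in $K$.
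\end{lem}

\begin{proof}
Fix a bi-invariant metric on $K$ of diameter at most $1$, and let $B_n$ be the closed ball of radius $2^{-n}$ about $1$. Choose a finite $F_n\subseteq N\cap B_n$ with $N\cap B_n\subseteq F_nB_{n+1}$. Then $N=F_0\cdots F_{n-1}(N\cap B_n)$ for all $n$. Write $N=\bigcup_nC_n$ with $C_n$ compact, and put $C_n':=B_n\cap(F_0\cdots F_{n-1})^{-1}C_n$. The set $\{1\}\cup\bigcup_n(F_n\cup C_n')$ is compact and generates $N$. Close it under inversion and conjugation.
\end{proof}

Write $K=\varprojlim K_n$, with epimorphisms $\rho_n\colon K\to K_n$ onto compact Lie groups of dimension at most $d$. Regard each $K_n$ as a group of orthogonal matrices. Compact linear groups are real algebraic, so the groups $K_n$ and the graphs of the bonding maps are real algebraic.

Choose closed, semialgebraic, symmetric, conjugation-invariant neighborhoods $\Sigma_n$ of $\rho_n[\Sigma]$ in $K_n$ such that
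\[
\Sigma=\bigcap_n\rho_n^{-1}[\Sigma_n].
\]
To get $\Sigma_n$, cover $\rho_n[\Sigma]$ by the interiors of finitely many small closed balls centered in it, and close the union under inversion and conjugation. Take the balls so small that, for $j\leq n$, the image of $\Sigma_n$ in $K_j$ lies within $1/(n+1)$ of $\rho_j[\Sigma]$.

Let $R_0$ be a countable real closed subfield of $\R$ over which all these data are defined. For a real closed field $R\supseteq R_0$, put $K(R):=\varprojlim K_n(R)$. The projections $\rho_n\colon K(R)\to K_n(R)$ are surjective.

\subsection{Marked trees}

By a \emph{tree} we mean a finite tree with at least two vertices, each of degree $1$ (a \emph{leaf}) or $3$ (a \emph{node}). We name a tree by its set of leaves. An edge splits the leaves into two \emph{sides}, and a node splits them into three \emph{branches}. For distinct leaves we write $ab|cd$ if the path from $a$ to $b$ is disjoint from the path from $c$ to $d$. This relation determines the tree.

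A set $B$ of at least two leaves spans a tree, after vertices of degree $2$ are suppressed. For any other leaf $z$, the tree $Bz$ is obtained from $B$ by subdividing one edge and joining $z$ to the new node. We say that $z$ is \emph{attached} to that edge of $B$.

\begin{dfn}
A \emph{marked tree over $R$} is a tree $A$ with a \emph{level} in $\omega\cup\{\infty\}$ for each leaf, and a function $t\colon A^2\to K(R)$, such that:
\begin{itemize}
\item[(T1)] $t(a,a)=1$ and $t(b,a)=t(a,b)^{-1}$,
\item[(T2)] if $ab|cd$, then $t(a,c)t(c,b)=t(a,d)t(d,b)$,
\item[(T3)] if $a,b,c$ have level at least $n$, then $\rho_n(h(a,b,c))\in\Sigma_n(R)$, where $h(a,b,c):=t(a,b)t(b,c)t(c,a)$.
\end{itemize}
\end{dfn}

Given (T1), the equation in (T2) says that the product around the cycle $a,c,b,d$ is $1$. So it is unaffected by the symmetries of $ab|cd$. Similarly, (T3) does not depend on the order of $a,b,c$.

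\begin{lem}\label{lem:attach}
Let $A$ be a marked tree over $R$, let $e$ be an edge with sides $A_1,A_2$, and let $a_1\in A_1$, $a_2\in A_2$.
\begin{enumerate}
\item In any marked tree $Az$ with $z$ attached to $e$,
\[
t(a,z)=t(a,a_2)\,t(a_2,a_1)\,t(a_1,z)\qquad\text{for }a\in A_1,
\]
and the same holds with the indices $1,2$ exchanged.
\item Suppose $\ell<\omega$ and both sides of $e$ contain a leaf of level at least $\ell$. Suppose $g_1,g_2\in K(R)$ satisfy $\rho_n(t(a_1,a_2)g_2g_1^{-1})\in\Sigma_n(R)$ for all $n\leq\ell$. Then there is a marked tree $Az$ in which $z$ has level $\ell$, is attached to $e$, and satisfies $t(a_i,z)=g_i$ for $i=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $a\neq a_1$ this is (T2) applied to $aa_1|za_2$.

(2) Extend $t$ using (1) and (T1). By (T2) in $A$ and by the definition of $t(a,z)$:
\begin{itemize}
\item[$(*)$] for $a,a'\in A_1$, the product $t(a,b)t(b,a')$ is the same for all $b\in A_2\cup\{z\}$.
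\end{itemize}
The same holds with the sides exchanged. Up to this exchange, a quadruple containing $z$ has either the form $aa'|zb$ or the form $aa'|a''z$, where $a,a',a''\in A_1$ and $b\in A_2$. In the first case (T2) is $(*)$. In the second case $aa'|a''a_2$ holds, so (T2) follows from $(*)$ and (T2) in $A$.

It remains to check (T3) for triples containing $z$ and for $n\leq\ell$. If $a,a'\in A_1$, then $(*)$ gives $h(a,z,a')=h(a,b,a')$, where $b\in A_2$ can be chosen of level at least $\ell$. So (T3) is inherited from $A$. The case of two leaves of $A_2$ is symmetric. If $a\in A_1$ and $b\in A_2$, two applications of (T2) give $h(z,a,b)=h(z,a_1,a_2)$. This is conjugate to $t(a_1,a_2)g_2g_1^{-1}$.
\end{proof}

\subsection{The theory}

Fix a countable subset $\Lambda$ of $K(R_0)$ which projects onto every $K_n(R_0)$. We build a chain $A^0\subseteq A^1\subseteq\dots$ of marked trees over $R_0$. The tree $A^0$ has two leaves, both of level $\infty$, and $t=1$ on it.

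A \emph{task} consists of a subtree $B$ of some $A^i$, together with $e,a_1,a_2,\ell$ and $g_1,g_2\in\Lambda$ which satisfy the hypotheses of Lemma~\ref{lem:attach}(2) for $B$. It can be carried out at any stage $j\geq i$. Indeed, $e$ is a path in $A^j$, and the sides of any edge on this path contain those of $e$. We apply Lemma~\ref{lem:attach}(2) to such an edge and call the result $A^{j+1}$. There are countably many tasks at each stage, so we can arrange that every task is carried out. The chain has the following property:
\begin{itemize}
\item[$(\dagger)$] the maximal level in a branch at a node of $A^i$ does not change at later stages.
\end{itemize}
This holds because a branch which receives a new leaf already contains a side of the edge to which that leaf is attached.

Consider the structure with two sorts, $X:=\bigcup_iA^i$ and the ordered field $R_0$ with all its elements named. It carries the relation $ab|cd$, predicates $P_n$ for the leaves of level at least $n$, and the functions $t_n:=\rho_n\circ t$. Let $T$ be its theory, and let $\mathcal L_m$ be the sublanguage in which $P_n$ and $t_n$ occur only for $n\leq m$. Let $R$ be the field sort of $\C\models T$. Any finite set of at least two leaves of $\C$ is a marked tree over $R$.

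Fix $m$. The \emph{$m$-level} of a leaf is the minimum of its level and $m$. A finite set $B$ of leaves is \emph{$m$-closed} if $|B\cap P_m|\geq2$ and, whenever a leaf $z\notin B$ of $m$-level $\ell$ is attached to an edge of $B$, both sides of that edge meet $P_\ell$. This is an $\mathcal L_m$-definable property. Every finite subset of $P_m$ with at least two elements is $m$-closed.

\begin{lem}\label{lem:closed}
Let $B$ be $m$-closed in $\C$.
\begin{enumerate}
\item Let $e$ be an edge of $B$ both of whose sides meet $P_\ell$, where $\ell\leq m$, and let $a_1,a_2$ lie on opposite sides. Suppose $g_1,g_2\in K_m(R)$ and the image of $t_m(a_1,a_2)g_2g_1^{-1}$ in $K_n(R)$ lies in $\Sigma_n(R)$ for all $n\leq\ell$. Then there is a leaf $z$ of $m$-level $\ell$, attached to $e$, such that $t_m(a_i,z)=g_i$ and $Bz$ is $m$-closed.
\item For every leaf $z\notin B$ there are $z_1,\dots,z_k=z$, with $k\leq m+1$, such that each $Bz_1\dots z_j$ is $m$-closed. If $z\in P_m$, then $Bz$ is $m$-closed.
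\end{enumerate}
\end{lem}

\begin{proof}
For each size of $B$ these are first order statements, so we may work in $(X,R_0)$. For $z\notin B$, let $C(z/B)$ consist of $z$ and all leaves attached to the edge of $Bz$ which ends in $z$. This is the branch containing $z$ at the new node $w$ of $Bz$, computed in $X$.

If $z$ has maximal $m$-level in $C(z/B)$, then $Bz$ is $m$-closed. Indeed, maximality takes care of leaves attached to the edge ending in $z$. Any other edge of $Bz$ is part of an edge of $B$, and its sides contain the sides of that edge. This proves the last assertion of (2). It also proves (1): take the leaf created by the corresponding task, which has maximal level in $C(z/B)$ by $(\dagger)$.

For the rest of (2), use induction on the maximal $m$-level $\ell$ in $C(z/B)$. We may assume that $z$ has smaller $m$-level. Choose $A^i\supseteq Bz$. By $(\dagger)$, $C(z/B)$ contains leaves of $A^i$ of $m$-level $\ell$. Among them choose $z_1$ so that the paths from $w$ to $z$ and to $z_1$ separate as late as possible. Then $C(z_1/B)=C(z/B)$, so $Bz_1$ is $m$-closed. The set $C(z/Bz_1)\subseteq C(z/B)$ contains no leaf of $A^i$ of $m$-level $\ell$. By $(\dagger)$, its maximal $m$-level is less than $\ell$, and the induction applies.
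\end{proof}

The \emph{shape} of a tuple $\bar b$ of distinct leaves is its tree together with the $m$-levels. We write $t_m(\bar b)$ for the tuple of all $t_m(b_i,b_j)$.

\begin{lem}\label{lem:QE}
Let $\bar b,\bar b'$ be $m$-closed tuples of the same shape, and let $\bar r,\bar r'$ be finite tuples from $R$. Suppose $(t_m(\bar b),\bar r)$ and $(t_m(\bar b'),\bar r')$ have the same type over $R_0$ in the ordered field $R$. Then $(\bar b,\bar r)$ and $(\bar b',\bar r')$ satisfy the same $\mathcal L_m$-formulas.
\end{lem}

\begin{proof}
Such pairs satisfy the same atomic formulas, so it suffices to show that they form a back-and-forth system. Elements of $R$ are added by saturation. When adding a leaf $z$, we may assume by Lemma~\ref{lem:closed}(2) that $\bar bz$ is $m$-closed.

Let $\ell$ be the $m$-level of $z$, and let $e$ be the edge to which it is attached. Since $\bar b$ is $m$-closed, there are $a_1,a_2\in P_\ell$ on opposite sides of $e$. By (T3), the elements $g_i:=t_m(a_i,z)$ satisfy the hypothesis of Lemma~\ref{lem:closed}(1). Choose $g_1',g_2'$ so that the field types still agree when $g_1,g_2$ and $g_1',g_2'$ are added. Apply Lemma~\ref{lem:closed}(1) to $\bar b'$ and $g_1',g_2'$ to get $z'$. By Lemma~\ref{lem:attach}(1), the remaining entries of $t_m(\bar bz)$ and $t_m(\bar b'z')$ are given by the same expressions in the matched data.
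\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

Put $P:=\bigcap_nP_n(\C)$. Lemma~\ref{lem:closed}(1) and saturation give:
\begin{itemize}
\item[$(\ddagger)$] Let $a_1,a_2$ lie on opposite sides of an edge $e$ of a tree $B\subseteq P$. If $g_1,g_2\in K(R)$ and $\rho_n(t(a_1,a_2)g_2g_1^{-1})\in\Sigma_n(R)$ for all $n$, then there is $z\in P$ attached to $e$ with $t(a_i,z)=g_i$.
\end{itemize}
The hypothesis holds for arbitrary $g_1$ if we take $g_2:=t(a_2,a_1)g_1$. So for each $a\in P$, the function $t(a,\cdot)$ maps $P\setminus\{a\}$ onto $K(R)$. By Lemma~\ref{lem:QE}, the type of a pair of distinct elements of $P$ is determined by the value of $t$ on it. Hence $P$ is the set of realizations of a complete type $p$.

The standard part maps combine to an $\aut(\C)$-invariant epimorphism $\st\colon K(R)\to K$. Put $s(a,b):=\st(t(a,b))$. The sets $\Sigma_n$ are closed, so (T3) gives
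\begin{equation}\label{eq:cocycle}
s(a,b)\,s(b,c)\,s(c,a)\in\Sigma\qquad\text{for all }a,b,c\in P.
\end{equation}

\begin{clm}\label{clm:lascar}
For $a,b\in P$ we have $a\mathrel{E_L}b$ if and only if $s(a,b)\in N$.
\end{clm}

\begin{proof}
By \eqref{eq:cocycle}, the relation $s(a,b)\in N$ is an equivalence relation. If $a,b,c$ begin an indiscernible sequence, then $s(a,b)=s(b,c)=s(a,c)$, so \eqref{eq:cocycle} says that $s(a,b)\in\Sigma$. This gives the implication from left to right.

Suppose next that $a\neq b$ and $s(a,b)\in\Sigma$. Put $g:=t(a,b)$. As $\Sigma_n$ is a neighborhood of $\rho_n[\Sigma]$, we have $\rho_n(g)\in\Sigma_n(R)$ for all $n$. We construct distinct $x_0=a,x_1=b,x_2,\dots$ in $P$ with $t(x_i,x_j)=g$ for $i<j$. Given $x_0,\dots,x_k$, use $(\ddagger)$ to attach $x_{k+1}$ to the edge ending in $x_k$, with $t(x_0,x_{k+1})=t(x_k,x_{k+1})=g$. Lemma~\ref{lem:attach}(1) gives $t(x_i,x_{k+1})=gg^{-1}g=g$ for $i<k$. All increasing pairs in this sequence have the type of $(a,b)$. By Ramsey's theorem and compactness, $a,b$ begin an indiscernible sequence.

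Finally, suppose $a\neq b$ and $s(a,b)=e_1\cdots e_k$, with $e_i\in\Sigma$ and $k>1$. Choose $g\in K(R)$ with $\st(g)=e_1$. By $(\ddagger)$ there is $c\in P$ with $t(a,c)=g$ and $t(b,c)=t(b,a)g$. Then $s(a,c)=e_1$ and $s(c,b)=e_2\cdots e_k$, and we conclude by induction on $k$.
\end{proof}

\begin{clm}
The type $p$ is normal, and (1) and (2) hold.
\end{clm}

\begin{proof}
Fix $o\in P$ and put $\theta(a):=s(o,a)$. This map is onto $K$. By Claim~\ref{clm:lascar} and \eqref{eq:cocycle}, it induces a bijection $p/E_L\to K/N$. For $\sigma\in\aut(\C)$,
\[
\theta(\sigma a)N=s(o,\sigma o)\,s(\sigma o,\sigma a)N=\theta(\sigma o)\,\theta(a)N.
\]
So automorphisms act on $K/N$ by left translations. All translations occur, since $p$ is complete. Thus $p$ is normal and $\gal_L(p)\cong K/N$.

If $M\ni o$ is a countable model, then $\theta$ induces a continuous surjection $S_p(M)\to K$ of compact metrizable spaces. Such a map is a topological quotient map and has a Borel section. This gives (2), and shows that $p/E_L\to K/N$ is a homeomorphism. By Fact~\ref{fct:KPR}, so is the orbit map $\gal_L(p)\to p/E_L$. This gives (1).
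\end{proof}

\begin{clm}
$\dpr(p)\leq2d+1$.
\end{clm}

\begin{proof}
We use the following standard bound (see \cite{ADHMS}). In a real closed field, $n$ instances of a fixed finite set of formulas cut a fixed semialgebraic set of dimension $k$ into $O(n^k)$ Boolean atoms.

Consider an ict-pattern in $p$ of finite depth $k$, with formulas $\varphi_i\in\mathcal L_m$. Keep the first $n$ parameter tuples of each row. Elements of $P$ realize at least $n^k$ different truth assignments on these $kn$ instances. We bound the number of assignments from above.

For each parameter tuple $b$, let $\bar r$ be its field part. By Lemma~\ref{lem:closed}(2), its leaves lie in an $m$-closed tuple $\bar b$ whose length is bounded independently of $n$. Moreover, $\bar bx$ is $m$-closed for every $x\in P$ outside $\bar b$. By Lemma~\ref{lem:QE} and compactness, there is a finite set $\Delta$ of field formulas, independent of $n$, with the following property. The truth of $\varphi_i(x,b)$ is determined by the shape of $\bar bx$ and the truth values of $\Delta$ at $(t_m(\bar bx),\bar r)$.

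Let $B$ be the union of all the tuples $\bar b$. It has $O(n)$ leaves and $O(n)$ edges. Fix an edge $e$ of $B$, with $a_1,a_2$ on opposite sides, and let $x\in P\setminus B$ range over the leaves attached to $e$. Then the shapes of all the tuples $\bar bx$ are fixed. Put $g_j:=t_m(a_j,x)$. By Lemma~\ref{lem:attach}(1), each $t_m(a,x)$ with $a\in B$ equals $cg_1$ or $cg_2$, for some $c$ independent of $x$.

So the assignment realized by $x$ is determined by $O(n)$ instances of finitely many field formulas at the point $(g_1,g_2)\in K_m(R)^2$. This set has dimension at most $2d$, which leaves $O(n^{2d})$ possibilities. Summing over the edges, and adding the elements of $B$, we get $n^k=O(n^{2d+1})$. Hence $k\leq2d+1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:real}.

\section{Classification theorem}\label{sec:class}

In this section all theories are countable, and all types have countably many variables.

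\begin{thm}\label{thm:class}
For a topological group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is isomorphic to the quotient of a finite-dimensional compact metrizable group by an $F_\sigma$ normal subgroup.
\item $\Gamma\cong\gal_L(p)$ for a normal type $p$ in one variable of finite dp-rank.
\item $\Gamma\cong\gal_L(p)$ for a normal, strongly dependent type $p$.
\item $\Gamma\cong\gal_L(p)$ for a normal type $p$ with no ird-pattern of depth $\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is Theorem~\ref{thm:real}, and $(2)\Rightarrow(3)\Rightarrow(4)$ follows from the definitions. For $(4)\Rightarrow(1)$, apply Theorem~\ref{thm:dim}. Since $p$ is normal, the kernel of $K\to\gal_L(p)$ is the stabilizer of $\alpha/E_L$, so it is $F_\sigma$.
\end{proof}

For arbitrary spaces of strong types, normality is not needed.

\begin{cor}
For a topological space $Z$, the following are equivalent.
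\begin{enumerate}
\item $Z$ is homeomorphic to $K/L$, for a finite-dimensional compact metrizable group $K$ and an arbitrary subgroup $L$.
\item $Z$ is homeomorphic to $p/E$, for a type $p$ of finite dp-rank and a bounded, invariant equivalence relation $E$.
\item The same holds for a strongly dependent type $p$.
\end{enumerate}
\end{cor}

\begin{proof}
For $(1)\Rightarrow(2)$, carry out the construction of Section~\ref{sec:real} with $N=\{1\}$, and let $a\mathrel{E}b$ mean $s(a,b)\in L$. Since $s(a,b)=\theta(a)^{-1}\theta(b)$, this is a bounded, invariant equivalence relation with $p/E\cong K/L$. The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ follows from Theorem~\ref{thm:dim} and Fact~\ref{fct:KPR}.
\end{proof}

\end{document}
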